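\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\one{\mathbf 1}
\newcommand{\rphis}[4]{{}_{#1}\varphi_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4};q,q\right)}

\title{Matrix-valued Askey--Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct matrix-valued Askey--Wilson polynomials of every size. They depend on all four Askey--Wilson parameters and on additional free parameters. The weight is the Askey--Wilson measure times an explicit matrix polynomial, and it is positive and irreducible under one chain of inequalities. We prove a Pearson equation for this weight. From it we obtain shift operators, a Rodrigues formula, the squared norms, the three-term recurrence relation, commuting second-order $q$-difference operators, and an expression in terms of scalar Askey--Wilson polynomials.

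A special case gives matrix-valued continuous $q$-ultraspherical polynomials, which tend to the matrix-valued Gegenbauer polynomials of Koelink, de los R\'\i os and Rom\'an as $q\uparrow1$. The same limit gives a three-parameter family of matrix-valued Jacobi polynomials of every size that is closed under differentiation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The general theory of matrix-valued orthogonal polynomials goes back to Krein, but few families of arbitrary size are known as explicitly as the classical scalar ones. Spherical functions on $(\mathrm{SU}(2)\times\mathrm{SU}(2),\mathrm{diag})$ give one such family, of Chebyshev type \cite{KvPR1,KvPR2}. Koelink, de los R\'\i os and Rom\'an \cite{KdlRR} deformed it into a Gegenbauer family with one parameter $\nu>0$. Their central result is a matrix-valued Pearson equation in the sense of \cite{CMV}. It makes the derivative a shift operator, and so leads to a Rodrigues formula, the norms and the recurrence relation.

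Van Pruijssen and Rom\'an \cite{vPR} recovered this deformation from a factorisation of the weight with a diagonal middle factor. Hermite and Laguerre families with shift operators were found in \cite{IKR,KR}, and the Gegenbauer family was expanded in scalar Gegenbauer polynomials in \cite{KRZ}. In size $2$ there are a larger Gegenbauer family \cite{PZ} and a three-parameter Jacobi family \cite{CGPSZ}, whose Pearson equation is in \cite{CC}. For other explicit bispectral families see \cite{BP1,BP2}.

Less is known at the Askey--Wilson level. There are $2\times2$ analogues of subfamilies \cite{GIK}, and $2\times2$ polynomials that come from the non-symmetric Askey--Wilson polynomials \cite{vHS}. In arbitrary size the closest result is due to Aldenhoven, Koelink and Rom\'an \cite{AKR}, who used a quantum symmetric pair to construct a $q$-analogue of the Chebyshev case $\nu=1$. They expected \cite[\S1]{AKR} that \cite{KdlRR} has a continuous $q$-ultraspherical version. We know of no earlier construction of it.

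Here we extend the Pearson equation of \cite{KdlRR} and its consequences to the full Askey--Wilson family. Every size at least $2$ occurs with five free parameters, and size $(M_1+1)\cdots(M_s+1)$ occurs with $4+s$ free parameters.

We first recall the scalar case, see \cite{AW,GR,KLS}. Fix $0<q<1$. Write $\mu(z)=z+z^{-1}$ and $x=\mu(z)$, and regard functions of $x$ as functions of $z$. An exponent $\pm$ stands for the product over both signs, and $\prod_{ab}$ is the product over the six pairs from $a,b,c,d$. Put
\[
w(z)=\frac{(z^{\pm2};q)_\infty}{(z-z^{-1})\,(az^{\pm},bz^{\pm},cz^{\pm},dz^{\pm};q)_\infty},
\qquad
I=I(a,b,c,d)=\frac{(abcd;q)_\infty}{(q;q)_\infty\prod_{ab}(ab;q)_\infty}.
\]
For $|a|,|b|,|c|,|d|<1$ the normalised Askey--Wilson measure $m$ is given by
\begin{equation}\label{eq:AWmeasure}
\int p\,dm=\frac1{4\pi i\,I}\oint_{|z|=1}p(x)\,w(z)\,(z-z^{-1})\,\frac{dz}z .
\end{equation}
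Its moments are rational in $a,b,c,d$, which defines $\int p\,dm$ for polynomials $p$ and general parameters. Suppose that the multiset $\{a,b,c,d\}$ is closed under complex conjugation and that none of the six products lies in $[1,\infty)$. Then $m$ is a probability measure whose support is $[-2,2]$ together with finitely many points.

The Askey--Wilson operator and the $q$-numbers are
\[
(D_qf)(z)=\frac{f(q^{1/2}z)-f(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})},
\qquad [n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},
\]
so that $D_qx^n=[n]x^{n-1}+O(x^{n-3})$. A superscript $(n)$ means that $a,b,c,d$ are multiplied by $q^{n/2}$, and $+$ abbreviates $(1)$. The scalar Pearson equation is
\begin{equation}\label{eq:Pearsonscalar}
w^+(q^{1/2}z)=-q^{-1/2}\,w(z)\,z^{-2}(1-az)(1-bz)(1-cz)(1-dz).
\end{equation}
The monic Askey--Wilson polynomials $p_n$ satisfy
\begin{equation}\label{eq:Rodriguesscalar}
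D_q^nw^{(n)}=q^{-n(n-1)/4}\,\frac{(abcdq^{n-1};q)_n}{(q-1)^n}\,w\,p_n .
\end{equation}

Section \ref{sec:weight} states the results on the matrix weight, and Section \ref{sec:pols} those on the polynomials. The Pearson equation is proved in Section \ref{sec:operators} and the remaining statements in Section \ref{sec:MVOP}. The appendices contain a summation, the determination of signs, and the specialisations.

The route from a Pearson equation to the norms and the recurrence is that of \cite{KdlRR}, and of \cite{KM} in the scalar case. The new ingredients are the weight and the proof of its Pearson equation. The shape of the weight is in the spirit of \cite{vPR}. The eigenvalues of its outer factors are products of Askey--Wilson monomials, as in Rosengren \cite{Ros}. Its middle factor is the summand of the very-well-poised summation of type $C$ of Gustafson, Lilly and Milne \cite{Gus,LM}. The operators \eqref{eq:defL} have the form familiar from Sklyanin's separation of variables \cite{Skl}, and the block structure in Proposition \ref{prop:blocks} is modelled on tridiagonal pairs \cite{ITT}.

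\section{The weight function and the Pearson equation}\label{sec:weight}

Fix positive integers $s,M_1,\dots,M_s$, and put $M=M_1+\dots+M_s$. The parameters are non-zero complex numbers $a,b,c,d,v_1,\dots,v_s$. Choose $\ka$ with $\ka^2=abcd\,q^{2M-1}$, and put
\begin{equation}\label{eq:parameters}
e_1=\frac{abq^M}\ka,\quad e_2=\frac{bcq^M}\ka,\quad e_3=\frac{acq^M}\ka,\qquad
t_i=\frac{\ka}{v_i\,q^{M_1+\dots+M_i}},\quad t_i'=\frac{q^{-M_i}}{t_i}.
\end{equation}
The superscript $(n)$ now also multiplies $\ka$ and all $v_i$ by $q^n$. It therefore leaves the numbers \eqref{eq:parameters} fixed.

We call $\{t_iq^k:0\le k\le M_i\}$ the $i$-th string. Matrices are indexed by the product of the strings,
\[
\La=\{y=(y_1,\dots,y_s):\ y_i=t_iq^{k_i},\ 0\le k_i\le M_i\}.
\]
A function on $\La$ is viewed as a column vector or as a diagonal matrix, and $\one$ is the constant vector. Write $t=(t_1,\dots,t_s)$ and
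\[
\phi(Y)=\prod_{i=1}^s(1-t_iY)(1-t_i'Y),\qquad U_Y(y)=\prod_{i=1}^s(1-Yy_i)(1-Y/y_i).
\]
For a rational function $N$ containing the factor $\phi$, define the matrix $\cL[N]$ by
\begin{multline}\label{eq:defL}
(\cL[N]F)(y)=\sum_{i=1}^s\sum_{\ep=\pm1}
\frac{N(y_i^\ep)\,F(y_1,\dots,q^\ep y_i,\dots,y_s)}
{(1-y_i^{2\ep})(1-qy_i^{2\ep})\prod_{j\ne i}(1-y_i^\ep y_j)(1-y_i^\ep/y_j)}\\
+\frac12\sum_{Y=\pm q^{-1/2}}\frac{N(Y)}{U_Y(y)}\,F(y).
\end{multline}
The factor $\phi$ removes the terms that would leave $\La$. For $s=1$ the matrix $\cL[N]$ is tridiagonal of size $M+1$. We put $\cA=\cL[N_\cA]$ and $\cB=\cL[N_\cB]$, where
\[
N_\cA=cq^M\phi(Y)(1-e_1Y)(1-qY/e_2),\qquad N_\cB=dq^M\phi(Y)(1-e_1Y)(1-e_2Y).
\]
We also need the diagonal matrices
\begin{gather*}
\Ga_f(y)=\prod_{i=1}^s\frac{(ft_i;q)_{k_i}}{(qt_i/f;q)_{k_i}}\Bigl(\frac{q^{1/2}}f\Bigr)^{k_i},\qquad
\varpi(y)=\prod_{i=1}^s(y_i-y_i^{-1})\prod_{i<j}\bigl(\mu(y_i)-\mu(y_j)\bigr),\\
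\rho=\frac{\varpi}{\varpi(t)}\,\Ga_{e_1}\prod_{j=1}^s\Ga_{t_j}\Ga_{t_j'},\qquad
\si=\rho\,\Ga_\ka,\qquad \De=\Ga_{e_2}\Ga_{e_3},
\end{gather*}
and the following polynomial in two variables, which is monic of degree $M$ in $x$:
\begin{equation}\label{eq:defG}
G_{b,d}(x;\la)=\sum_{k=0}^M\frac{(q^{1-M}/(bd);q)_k}{(q;q)_k}
\prod_{l=0}^{k-1}(\la-bq^l-dq^{M-l})\prod_{l=0}^{M-k-1}\bigl(x-\mu(dq^l)\bigr).
\end{equation}
All matrix entries are regarded as rational functions of the parameters and $\ka$, with common factors cancelled. Identities are identities of such functions. Transposition is denoted by $\top$.

\begin{defn}\label{def:W}
The matrix-valued Askey--Wilson weight is $W\,dm$, where
\[
W(x)=\De\;G_{a,c}(x;\cA)^\top\,\si\;G_{b,d}(x;\cB).
\]
For matrix polynomials $P,Q$ we put $\langle P,Q\rangle=\int P^\top WQ\,dm$.

The parameters are \emph{admissible} if $\{a,b,c,d\}$ is closed under complex conjugation,
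\[
1>v_1>v_2>\dots>v_s>0,
\]
and $v_s$ exceeds each of $ab,ac,ad,bc,bd,cd$ that is real.
\end{defn}

Thus admissible $v_i$ exist for all non-zero $a,b,c,d$ in the positivity range recalled after \eqref{eq:AWmeasure}, including the cases with mass points. The shift $+$ preserves admissibility. No denominator in our formulas vanishes at admissible parameters, see Appendix \ref{app:signs}.

\begin{thm}\label{thm:weight}
\textup{(i)} $W(x)$ is a symmetric matrix. Its integral is the diagonal matrix $H_0=h\,\rho\,\De\,\Ga_{1/\ka}$, where
\[
h=(-1)^Mq^{M(M+1)/2}\,\frac{\prod_{ab}(ab;q)_M}{(abcd;q)_{2M}}\prod_{i=1}^s\frac{(t_i'/\ka;q)_{M_i}}{(\ka t_i';q)_{M_i}} .
\]
\textup{(ii)} Let the parameters be admissible. Then $H_0$ is invertible. Let $\Theta$ be a diagonal matrix with $\Theta^2=H_0^{-1}$. Then $\widehat W=\Theta W\Theta$ has real coefficients, is positive semidefinite on the support of $m$, and is positive definite on $(-2,2)$. No constant congruence makes $\widehat W$ block diagonal. A permutation of $a,b,c,d$ changes $\widehat W$ only by conjugation with a diagonal matrix of signs.
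\end{thm}

From the definition of $\Ga_f$ we have
\begin{equation}\label{eq:Gammarules}
\Ga_f\,\Ga_{q/f}=1,\qquad \Ga_{qf}\,\Ga_f^{-1}=U_f/U_f(t).
\end{equation}
Put
\[
U=q^{-M}\si^+\si^{-1}=q^{-M}\frac{U_\ka}{U_\ka(t)},\qquad \cA'=\si^{-1}\cA^\top\si,\qquad r=bdq^M,\qquad r'=acq^M,
\]
so that $rr'=q\ka^2$. The main result is the following analogue of \eqref{eq:Pearsonscalar}.

\begin{thm}\label{thm:Pearson}
The matrix
\[
X(z)=z^{-2}\,G_{b,d}(x;\cB)^{-1}\,(1-z\cA'+r'z^2)\,U\,G_{b,d}(x;\cB)\,(1-z\cB+rz^2)
\]
is a Laurent polynomial $\sum_{k=-2}^2X_kz^k$, with $X_{-2}=U$ and $X_2=q\ka^2U$. Moreover,
\[
(w^+W^+)(q^{1/2}z)=-q^{-1/2}\,(wW)(z)\,X(z).
\]
\end{thm}

For any matrix Laurent polynomial $\Xi=\sum_{k=-2}^2\Xi_kz^k$ define
\[
(S_\Xi Q)(z)=\frac{\Xi(z)\,Q(q^{1/2}z)-\Xi(z^{-1})\,Q(q^{-1/2}z)}{z-z^{-1}} .
\]
This operator preserves polynomials in $x$ and raises the degree by at most one.

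\begin{cor}\label{cor:adjoint}
For all matrix polynomials $P,Q$,
\[
(1-q)\,D_q(w^+W^+Q)=wW\,S_XQ,\qquad (q-1)\,I^+\langle D_qP,Q\rangle^+=I\,\langle P,S_XQ\rangle .
\]
\end{cor}

\section{The matrix-valued Askey--Wilson polynomials and their properties}\label{sec:pols}

Let $\cE$ be the list $\ka,e_1,e_2,e_3,t_1,t_1',\dots,t_s,t_s'$. For a given degree $n$ write $y_0=\ka q^n$. For $n\ge1$ define the diagonal matrix
\begin{equation}\label{eq:Cn}
C_n(y)=\frac{\prod_{f\in\cE}(1-fy_0/q)(1-y_0/f)}
{(1-y_0^2/q^2)(1-y_0^2/q)^2(1-y_0^2)\;U_{y_0/q}(y)\,U_{y_0}(y)} .
\end{equation}
Theorems \ref{thm:norm}--\ref{thm:explicit} hold for generic parameters and for all admissible parameters.

\begin{thm}\label{thm:norm}
There are unique monic matrix polynomials $P_n$ of degree $n$ with $\langle P_k,P_n\rangle=\delta_{k,n}H_n$. They have the following properties.

\textup{(i)} The squared norm is the diagonal matrix $H_n=H_0C_1\cdots C_n$.

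\textup{(ii)} $D_qP_n=[n]\,P_{n-1}^+$.

\textup{(iii)} They are given by the Rodrigues formula
\[
P_n=\frac{(q-1)^n\,q^{nM+n(n-1)/4}}{(\ka^2q^n;q)_n}\;(wW)^{-1}\,D_q^n\bigl(w^{(n)}W^{(n)}\bigr)\;\si\,(\si^{(n)})^{-1}.
\]
\end{thm}

For admissible parameters, the $\Theta^{-1}P_n\Theta$ are the real monic orthogonal polynomials for the positive weight $\widehat W\,dm$.

By a second-order operator we mean an operator $S_\Xi D_q+T$, where $\Xi$ is as above and $T$ is a constant matrix.

\begin{thm}\label{thm:eigen}
There are commuting second-order operators $\cD_1,\dots,\cD_{s+1}$ such that $\cD_kP_n=P_n\,\Omega_{k,n}$ for all $n$. Here $\Omega_{k,n}$ is the diagonal matrix whose entry at $y$ is the $k$-th elementary symmetric function of $\mu(\ka q^n),\mu(y_1),\dots,\mu(y_s)$.
\end{thm}

\begin{thm}\label{thm:recurrence}
We have $xP_n=P_{n+1}+P_nB_n+P_{n-1}C_n$, with $C_n$ as in \eqref{eq:Cn} and
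\[
B_n=\cL[N_n],\qquad N_n(Y)=dq^{M+n}\,\frac{\prod_{f\in\cE}(1-fY)}{(1-\ka q^nY)(1-\ka q^{n+1}Y)} .
\]
\end{thm}

Suppose that neither $a/c$ nor $b/d$ equals $q^k$ for an integer $|k|<M$. Then $\cA$ and $\cB$ are diagonalisable, with eigenvalues among $aq^i+cq^{M-i}$ and $bq^j+dq^{M-j}$ for $0\le i,j\le M$, see Section \ref{ssec:AB}. Let $\Pi_i^\cA$ and $\Pi_j^\cB$ be the spectral projections.

\begin{thm}\label{thm:explicit}
Under this assumption, let $p_n^{ij}$ be the monic scalar Askey--Wilson polynomial with parameters $(aq^i,bq^j,cq^{M-i},dq^{M-j})$. Then
\[
P_n(x)=G_{b,d}(x;\cB)^{-1}\si^{-1}\Bigl(\sum_{i,j=0}^Mp_n^{ij}(x)\,(\Pi_i^\cA)^\top\si^{(n)}\,\Pi_j^\cB\Bigr)G_{b,d}(x;\cB)\,\si\,(\si^{(n)})^{-1}.
\]
\end{thm}

For $s=1$ the matrices $\cA$ and $\cB$ are, up to affine changes, $q$-Racah difference operators. The entries of the projections are then products of two $q$-Racah polynomials, up to normalisation. If one allows $s=1$ and $M=0$, all statements reduce to the scalar ones.

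To make contact with \cite{KdlRR}, take $s=1$ and the continuous $q$-Jacobi parameters
\begin{equation}\label{eq:qJacobi}
a=q^{(2\nu+2\al+1)/4},\quad b=q^{1/2}a,\quad c=-q^{(2\nu+2\be+1)/4},\quad d=q^{1/2}c,\quad v_1=q^\nu .
\end{equation}
They are admissible for $\nu>0$ and $\al,\be>-1$.

\begin{thm}\label{thm:ultraspherical}
Let $2\ell$ be a positive integer and let $\nu>0$. Define monic polynomials $Q_n^\nu$ of size $2\ell+1$ by $xQ^\nu_n=Q^\nu_{n+1}+Q^\nu_n\mathsf B_n+Q^\nu_{n-1}\mathsf C_n$. Here the indices run over $0,\dots,2\ell$, and the non-zero entries are
\begin{gather*}
(\mathsf B_n)_{j,j+1}=(\mathsf B_n)_{2\ell-j,2\ell-j-1}
=\frac{q^{n+\nu/2}(1-q^{j+1})(1-q^{\nu+j})}{(q^{n+\nu+j};q)_2},\\
(\mathsf C_n)_{j,j}=\frac{(1-q^n)(1-q^{n+\nu-1})(1-q^{n+\nu+2\ell})(1-q^{n+2\nu+2\ell-1})}
{(q^{n+\nu+j-1};q)_2\,(q^{n+\nu+2\ell-j-1};q)_2}.
\end{gather*}
After conjugation by a constant matrix independent of $n$ and $\nu$, the polynomial $Q_n^\nu$ is the direct sum of two polynomials $P_n$ with parameters \eqref{eq:qJacobi}. These have $\al=-\frac12$ and $\al=\frac12$ respectively, with
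\[
\be=(-1)^{2\ell}\al,\qquad M=\ell-\tfrac12(\al+\be+1).
\]
Hence the $Q_n^\nu$ are orthogonal for a positive weight on $[-2,2]$, and $D_qQ_n^\nu=[n]\,Q_{n-1}^{\nu+1}$. As $q\uparrow1$, the polynomial $2^{-n}Q_n^\nu(2x)^\top$ tends to the monic matrix-valued Gegenbauer polynomial of \cite{KdlRR}.
\end{thm}

The limit also exists for general $\al$ and $\be$. Let $\cN$ be the tridiagonal matrix of size $M+1$ with zero row sums and
\[
\cN_{k,k+1}=-\frac{(k+\al+\be+1)(k+\al+1)(M-k)}{(2k+\al+\be+1)_2},\qquad
\cN_{k,k-1}=-\frac{k(k+\be)(k+\al+\be+M+1)}{(2k+\al+\be)_2}.
\]
This is the recurrence matrix of the Hahn polynomials \cite[\S9.5]{KLS}, and its eigenvalues are $0,1,\dots,M$. Put $G(x)=(x-2)^{\cN}(x+2)^{M-\cN}$. Let $\tau$ be the positive diagonal matrix with entries
\[
\tau_k=\frac{2k+\al+\be+1}{\al+\be+1}\,
\frac{(\al+\be+1)_k(\al+1)_k(-M)_k(\al+\be+\nu+M+1)_k}{k!\,(\be+1)_k(\al+\be+M+2)_k(1-\nu-M)_k}.
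\]

\begin{cor}\label{cor:Jacobi}
Let $\nu>0$ and $\al,\be>-1$. As $q\uparrow1$, the polynomials $P_n$ with parameters \eqref{eq:qJacobi} converge to the monic orthogonal polynomials $J_n^{\al,\be,\nu}$ for the weight
\[
(2-x)^{\nu+\al}(2+x)^{\nu+\be}\,G(x)^\top\tau\,G(x)\qquad\text{on }(-2,2).
\]
Their recurrence coefficients are the limits of $B_n$ and $C_n$, and $\frac d{dx}J_n^{\al,\be,\nu}=n\,J_{n-1}^{\al,\be,\nu+1}$.
\end{cor}

The two irreducible blocks of the family in \cite{KdlRR} are thus the cases $\al,\be\in\{\pm\frac12\}$ of Corollary \ref{cor:Jacobi}.

\begin{rmk}\label{rmk:zero}
The formula for $W$ requires $abcd\ne0$. The normalised polynomials and their orthogonality relations survive when some of $a,b,c,d$ tend to zero, see the end of Appendix \ref{app:signs}. This gives matrix-valued continuous dual $q$-Hahn, Al-Salam--Chihara and continuous (big) $q$-Hermite polynomials of every size.
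\end{rmk}

\begin{rmk}
We do not give $q$-analogues of the LDU-decomposition of \cite{KdlRR}, which is not needed here, or of the first-order operator of that paper, which mixes the two blocks. We have not identified the case $\nu=1$ of Theorem \ref{thm:ultraspherical} with the polynomials of \cite{AKR}. Admissibility is sufficient for positivity, and we do not claim that it is necessary.
\end{rmk}

\section{Difference operators}\label{sec:operators}

In this section and in Sections \ref{ssec:Rodrigues}--\ref{ssec:recurrence} the parameters are generic. The resulting identities extend to admissible parameters by continuity.

\subsection{Conjugation and residues}

For a polynomial $g$ in one variable put $F_g(y)=\prod_ig(\mu(y_i))$. If one coordinate $Y=y_i$ is replaced by $qY$, then $\Ga_f$ and $F_g$ are multiplied by
\[
R_f(Y)=\frac{q^{1/2}}f\,\frac{1-fY}{1-qY/f}\qquad\text{and}\qquad R^g(Y)=\frac{g(\mu(qY))}{g(\mu(Y))},
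\]
respectively.

\begin{lem}\label{lem:conjugation}
\textup{(i)} For generic $f$, $f'$ and $g$,
\[
(\Ga_f\Ga_{f'})^{-1}\cL[N]\,\Ga_f\Ga_{f'}=\cL[NR_fR_{f'}],\qquad F_g^{-1}\cL[N]\,F_g=\cL[NR^g].
\]
\textup{(ii)} Let $N$ be a multiple of $\phi(Y)(1-e_1Y)\prod_l(1-f_lY)^{n_l}$, where $n_l=\pm1$ and $\sum_ln_l=1$. Then the matrix $\rho\prod_l\Ga_{f_l}^{n_l}\cdot\cL[N]$ is symmetric.
\end{lem}

\begin{proof}
Both $R=R_fR_{f'}$ and $R=R^g$ satisfy $R(Y)R(1/(qY))=1$. This gives (i) off the diagonal. On the diagonal use $R_f(\pm q^{-1/2})=\mp1$ and $R^g(\pm q^{-1/2})=1$.

For (ii), let $y'$ arise from $y$ by replacing $Y=y_i$ by $qY$. The corresponding denominator in \eqref{eq:defL} equals
\[
q^{1/2}Y^{s+1}(Y-Y^{-1})(q^{1/2}Y-q^{-1/2}Y^{-1})\prod_{j\ne i}\bigl(\mu(Y)-\mu(y_j)\bigr).
\]
The entry $(y',y)$ is obtained from the entry $(y,y')$ by $Y\mapsto1/(qY)$. Hence
\[
\frac{\cL[N]_{y,y'}}{\cL[N]_{y',y}}=\frac{\varpi(y')}{\varpi(y)}\,(qY^2)^{-s-1}\frac{N(Y)}{N(1/(qY))}.
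\]
Now apply $(1-fY)/(1-f/(qY))=-q^{1/2}YR_f(Y)$ to each factor of $N$. The exponents of these factors add up to $2s+2$, so the powers of $qY^2$ cancel.
\end{proof}

\begin{lem}\label{lem:residue}
Suppose that $N(0)$ and $N_\infty=\lim_{Y\to\infty}Y^{-2s-2}N(Y)$ are finite. Let $g$ have degree $j$, with $g(\mu(Y))\ne0$ on the strings and at $\pm q^{-1/2}$. Suppose that the poles $Z\neq0,\infty$ of $NR^g$ are simple, and differ from $\pm q^{-1/2}$, from the points of the strings and from their inverses. Then, as vectors,
\[
\cL[N]F_g=\bigl(q^{-j}N(0)+q^{j-1}N_\infty\bigr)F_g+\sum_Zc_Z\,\frac{F_g}{U_Z},\qquad
c_Z=\operatorname*{Res}_{Y=Z}\frac{N(Y)R^g(Y)}{Y(1-qY^2)} .
\]
\end{lem}

\begin{proof}
The left hand side is $F_g\cdot\cL[NR^g]\one$. Fix $y$ and consider the differential
\[
\frac{N(Y)R^g(Y)}{(1-qY^2)\,U_Y(y)}\,\frac{dY}Y .
\]
By \eqref{eq:defL}, its residues at the points $y_i$, $y_i^{-1}$ and $\pm q^{-1/2}$ add up to $-(\cL[NR^g]\one)(y)$. Its residues at $0$, $\infty$ and $Z$ are $q^{-j}N(0)$, $q^{j-1}N_\infty$ and $c_Z/U_Z(y)$. The sum of all residues is zero.
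\end{proof}

\subsection{The matrices $\cA$ and $\cB$}\label{ssec:AB}

A tilde denotes the simultaneous interchange $a\leftrightarrow b$, $c\leftrightarrow d$. It fixes $\ka$, $e_1$, $t_i$, $\si$ and $U$. It sends $e_2$ to $q/e_2$ and $e_3$ to $q/e_3$. Therefore
\begin{equation}\label{eq:swap}
\widetilde\cA=\cB,\qquad\widetilde\cB=\cA,\qquad\widetilde\De=\De^{-1},\qquad W^\top=\De\widetilde W\De .
\end{equation}
In particular, every statement about $\cB$ has a counterpart for $\cA$.

Let $\cF_j$ be the span of the vectors $F_g$ with $\deg g\le j$, and put $\cF_{-1}=0$. By continuity, generic $g$ of degree $j$ suffice to span $\cF_j$. Since $U_Z(y)=Z^s\prod_i(\mu(Z)-\mu(y_i))$, we have $U\cF_j\subset\cF_{j+1}$. For the same reason, $F_g/U_Z\in\cF_{j-1}$ if $\deg g\le j$ and $g(\mu(Z))=0$.

The space $\cF_M$ contains all functions on $\La$. Indeed, fix $y$, and let $g$ vanish at $\mu(Y)$ for the $M$ points $Y$ of the strings other than $y_1,\dots,y_s$. Then the support of $F_g$ is $\{y\}$.

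We have $N_\cB(0)=dq^M$ and $(N_\cB)_\infty=de_1e_2=qb$. So Lemma \ref{lem:residue} gives
\[
(\cB-\la_j)\,\cF_j\subset\cF_{j-1},\qquad \la_j=bq^j+dq^{M-j}.
\]
Thus $\prod_{j=0}^M(\cB-\la_j)=0$. If the $\la_j$ are distinct, then $\cB$ is diagonalisable, and $\cF_j$ is the sum of the ranges of $\Pi_0,\dots,\Pi_j$, where $\Pi_j=\Pi_j^\cB$.

Put $G_j(x)=G_{b,d}(x;\la_j)$. By \eqref{eq:defG},
\[
G_j(x)=G_0(x)\;\rphis32{q^{-j},\ q^{j-M}b/d,\ q^{1-M}/(bd)}{q^{1-M}z/d,\ q^{1-M}/(dz)} .
\]
The $q$-Saalsch\"utz sum \cite[(1.7.2)]{GR} now gives
\begin{equation}\label{eq:Gj}
G_j(x)=\prod_{l=0}^{j-1}\bigl(x-\mu(bq^l)\bigr)\prod_{l=0}^{M-j-1}\bigl(x-\mu(dq^l)\bigr)
=\frac{(bz^{\pm};q)_j\,(dz^{\pm};q)_{M-j}}{(-b)^j(-d)^{M-j}q^{\binom j2+\binom{M-j}2}} .
\end{equation}

\begin{prop}\label{prop:blocks}
Let $V=\cA'U$ and $\psi(\zeta)=\zeta^{-1}+r'\zeta$. Then $\Pi_jU\Pi_k=\Pi_jV\Pi_k=0$ for $|j-k|>1$, and
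\[
\Pi_{k+1}V\Pi_k=\psi(bq^k)\,\Pi_{k+1}U\Pi_k,\qquad
\Pi_kV\Pi_{k+1}=\psi(dq^{M-k-1})\,\Pi_kU\Pi_{k+1}.
\]
\end{prop}

\begin{proof}
Let $\dagger$ be the adjoint for the non-degenerate bilinear form with diagonal matrix $\rho\Ga_{e_2}$. Then $U^\dagger=U$. By Lemma \ref{lem:conjugation}(ii), $\cB^\dagger=\cB$, and so $\Pi_j^\dagger=\Pi_j$. By the same lemma $\rho\Ga_{e_2}^{-1}\cA$ is symmetric. Since $N_\cA R_{e_2}=q^{1/2}\ka r^{-1}N_\cB$, Lemma \ref{lem:conjugation}(i) gives
\begin{align}
\cA'&=(\Ga_{e_2}\Ga_\ka)^{-1}\cA\,\Ga_{e_2}\Ga_\ka=\cL\Bigl[\frac qr\,\frac{1-\ka Y}{1-qY/\ka}\,N_\cB\Bigr],\label{eq:Aprime}\\
(\cA')^\dagger&=(\Ga_{e_2}\Ga_{q/\ka})^{-1}\cA\,\Ga_{e_2}\Ga_{q/\ka}=\cL\Bigl[\frac{\ka^2}r\,\frac{1-qY/\ka}{1-\ka Y}\,N_\cB\Bigr].\label{eq:Aprimedagger}
\end{align}
The pair $(N(0),N_\infty)$ equals $(q/b,\,r'b)$ in \eqref{eq:Aprime} and $(r'dq^{M-1},\,q^{2-M}/d)$ in \eqref{eq:Aprimedagger}.

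Let $g$ be generic of degree $k$. Then $UF_g$ is a multiple of $F_{g_1}$, where $g_1(u)=(u-\mu(\ka))g(u)$. The pole $Y=\ka/q$ in \eqref{eq:Aprime} is cancelled by a zero of $R^{g_1}$. Lemma \ref{lem:residue} with $j=k+1$ therefore shows that
\[
VF_g-\psi(bq^k)\,UF_g\in\cF_k .
\]
Next apply Lemma \ref{lem:residue} to \eqref{eq:Aprimedagger} and $F_g$, and multiply by $U$. The pole $Y=1/\ka$ contributes a multiple of $UF_g/U_{1/\ka}$, which is a multiple of $F_g$. Since $V^\dagger=U(\cA')^\dagger$, we find
\[
V^\dagger F_g-\psi(dq^{M-k-1})\,UF_g\in\cF_k .
\]
Together with $U\cF_k\subset\cF_{k+1}$, these two relations describe the blocks $\Pi_j(\,\cdot\,)\Pi_k$ with $j>k$ of $U$, $V$ and $V^\dagger$. Taking adjoints gives the blocks with $j<k$.
\end{proof}

\subsection{The Pearson equation}

\begin{proof}[Proof of Theorem \ref{thm:Pearson}]
We have $\cB^+=q^{1/2}\cB$, so the projections $\Pi_j$ do not change under the shift. Also $1-z\la_j+rz^2=(1-bq^jz)(1-dq^{M-j}z)$. Write $G_\cB=G_{b,d}(x;\cB)$. Then \eqref{eq:Gj} gives
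\[
(1-bz)(1-dz)\,G_\cB^+(q^{1/2}z)=q^{-M/2}\,G_\cB(z)\,(1-z\cB+rz^2).
\]
Combine this with its counterpart for $\cA$, with $\De^+=\De$ and with \eqref{eq:Pearsonscalar}. This is the Pearson equation.

It remains to show that $X$ has no poles in $z\neq0$. We have
\[
\Pi_jX\Pi_k=z^{-2}\,\frac{G_k(x)}{G_j(x)}\,(1-bq^kz)(1-dq^{M-k}z)\;\Pi_j\bigl((1+r'z^2)U-zV\bigr)\Pi_k .
\]
This is a Laurent polynomial for $j=k$, and it vanishes for $|j-k|>1$. Put $\zeta=bq^k$ if $j=k+1$, and $\zeta=dq^{M-k}$ if $j=k-1$. In both cases \eqref{eq:Gj} shows that $G_k/G_j$ has denominator $x-\mu(\zeta)$, with simple zeros $z=\zeta$ and $z=1/\zeta$. The second zero is cancelled by the factor $1-\zeta z$ in the formula. The first is cancelled because, by Proposition \ref{prop:blocks},
\[
\Pi_j\bigl((1+r'z^2)U-zV\bigr)\Pi_k=(1-z/\zeta)(1-r'\zeta z)\,\Pi_jU\Pi_k .
\]
Finally, $G_\cB$ is monic in $x$. So $z^2X\to U$ as $z\to0$, and $z^{-2}X\to rr'U$ as $z\to\infty$.
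\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
The function $wW$ changes sign under $z\mapsto1/z$. Hence Theorem \ref{thm:Pearson} also gives $(w^+W^+)(q^{-1/2}z)=-q^{-1/2}(wW)(z)X(1/z)$. This proves the first identity.

By rationality we may assume $|a|,|b|,|c|,|d|<1$ in the second. Then $w^+$ is analytic for $q^{1/2}\le|z|\le q^{-1/2}$. Shifting contours in \eqref{eq:AWmeasure} gives
\[
I^+\langle D_qP,Q\rangle^+=-\frac1{4\pi i}\oint P^\top D_q(w^+W^+Q)\,(z-z^{-1})\,\frac{dz}z .
\]
Now apply the first identity.
\end{proof}

\section{Matrix-valued orthogonal polynomials}\label{sec:MVOP}

\subsection{Rodrigues formula and the squared norm}\label{ssec:Rodrigues}

We do not yet know that $W$ is symmetric, so we treat right and left orthogonality separately. Define $P_0=1$, and define $P_n$ recursively by
\begin{equation}\label{eq:raising}
S_XP_{n-1}^+=-q^{(1-n)/2}(1-\ka^2q^n)\,P_n\,U .
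\end{equation}
The values of $X_{\pm2}$ show that $P_n$ is monic of degree $n$. By Corollary \ref{cor:adjoint} and induction, $\langle Q,P_n\rangle=0$ for $\deg Q<n$. Iterating the first identity of that corollary gives Theorem \ref{thm:norm}(iii), since $UU^{(1)}\cdots U^{(n-1)}=q^{-nM}\si^{(n)}\si^{-1}$. The second identity shows that $H_n=\langle x^n,P_n\rangle$ satisfies
\begin{equation}\label{eq:Hrecursion}
I\,H_n=\frac{1-q^n}{1-\ka^2q^n}\;I^+H_{n-1}^+\,U^{-1}.
\end{equation}

By \eqref{eq:swap}, the monic polynomials $L_n=\De^{-1}\widetilde P_n\De$ satisfy $\langle L_n,Q\rangle=0$ for $\deg Q<n$. Moreover, $H_n=\langle L_n,P_n\rangle=(\De\widetilde H_n\De)^\top$. Compare \eqref{eq:Hrecursion} for $n=1$ with its image under the tilde. This gives $H_0^+U^{-1}=U^{-1}H_0^+$. The entries of $U$ are generically distinct, so $H_0^+$ is diagonal. As the parameters are generic, $H_0$ is diagonal too.

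\begin{lem}\label{lem:P1}
We have $P_1=L_1=x-B_0$, where
\[
B_0=\cL\Bigl[\frac{1-e_3Y}{1-q\ka Y}\,N_\cB\Bigr].
\]
\end{lem}

\begin{proof}
By \eqref{eq:defG}, the coefficient of $x^{M-1}$ in $G_\cB$ is $\gamma\cB$ plus a scalar, where $\gamma=(1-q/r)/(1-q)$. Expanding $X$ at $0$ and at $\infty$ gives
\[
X_{-1}=\gamma(U\cB-\cB U)-V-U\cB,\qquad X_1=rr'\gamma(U\cB-\cB U)-rV-r'U\cB .
\]
Since $S_X1=(rr'-1)Ux+X_1-X_{-1}$, we have $P_1=x-B_0$ with
\[
B_0=\gamma(\cB-U\cB U^{-1})+\frac{(1-r)\cA'+(1-r')\,U\cB U^{-1}}{1-rr'} .
\]
By Lemma \ref{lem:conjugation}(i) and \eqref{eq:Aprime}, this equals $\cL[\theta N_\cB]$, where
\begin{gather*}
\theta=\gamma(1-R)+\frac1{1-rr'}\Bigl(\frac{q(1-r)}r\,\frac{1-\ka Y}{1-qY/\ka}+(1-r')R\Bigr),\\
R=\frac{q(1-\ka Y)(1-Y/\ka)}{(1-q\ka Y)(1-qY/\ka)} .
\end{gather*}
At $Y=0$, $\infty$ and $1/\ka$, the function $\theta$ takes the values $1$, $1/r$ and $\gamma$. So does $(1-e_3Y)/(1-q\ka Y)$, because $e_3=q\ka/r$. Both functions are polynomials of degree at most two divided by $(1-q\ka Y)(1-qY/\ka)$. Hence they are equal.

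Finally, the tilde divides $(1-e_3Y)N_\cB$ by $R_{e_2}R_{e_3}$, since $e_2e_3=qc/d$. By Lemma \ref{lem:conjugation}(i), $\De^{-1}\widetilde B_0\De=B_0$. So $L_1=P_1$.
\end{proof}

From $\langle1,P_1\rangle=0=\langle L_1,1\rangle$ we obtain $H_0B_0=B_0^\top H_0$. The entries of $B_0$ between neighbours in $\La$ are non-zero. So this relation determines the diagonal matrix $H_0$ up to a scalar. By Lemma \ref{lem:conjugation}(ii) and $\Ga_{q\ka}^{-1}=\Ga_{1/\ka}$, we get $H_0=h\rho\De\Ga_{1/\ka}$. The scalar $h$ is computed in Appendix \ref{app:sum}. The result can be written as
\[
I\,H_0=(-1)^Mq^{M(M+1)/2}\,I^{(M)}\De\,\si\,\eta,\qquad
\eta=\Ga_{1/\ka}\Ga_\ka^{-1}\prod_{i=1}^s\frac{(t_i'/\ka;q)_{M_i}}{(\ka t_i';q)_{M_i}} .
\]
Iterating \eqref{eq:Hrecursion} now gives
\[
I\,H_n=(-1)^Mq^{M(M+1)/2}\,\De\,\si\cdot\frac{(q;q)_n\,I^{(M+n)}}{(\ka^2q^n;q)_n}\cdot q^{nM}\eta^{(n)} .
\]
The quotient of the middle factors for $n$ and $n-1$ is
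\[
\frac{(1-q^n)(1-\ka^2q^{n-1})\prod_{ab}(1-abq^{M+n-1})}{(1-y_0^2/q^2)(1-y_0^2/q)^2(1-y_0^2)} .
\]
Its numerator is the contribution of $f=\ka,e_1,e_2,e_3$ to \eqref{eq:Cn}. For the last factor, \eqref{eq:Gammarules} gives
\[
q^M\frac{\eta^+}\eta=\frac{\prod_i(1-\ka t_i)(1-\ka t_i')(1-q\ka/t_i)(1-q\ka/t_i')}{U_\ka\,U_{q\ka}} .
\]
Hence $H_n=H_{n-1}C_n$, which is Theorem \ref{thm:norm}(i). In particular all $H_n$ are invertible. So $P_n$ and $L_n$ are the only monic polynomials with their respective orthogonality properties.

By Corollary \ref{cor:adjoint}, $\langle D_qL_n,Q\rangle^+=0$ for $\deg Q<n-1$. Therefore $D_qL_n=[n]L_{n-1}^+$. Applying the tilde gives Theorem \ref{thm:norm}(ii). The proof of Theorem \ref{thm:norm} is complete once we know that $L_n=P_n$. This is shown in Section \ref{ssec:recurrence}.

\subsection{Difference equations and scalar Askey--Wilson polynomials}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
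We first show that $D_qS_\Xi$ is a second-order operator. It involves only the arguments $qz$, $z$ and $z/q$, and it is invariant under $z\mapsto1/z$. The coefficient of $Q(qz)$ is the same as in $S_{\Xi'}D_q$, where $\Xi'(z)=\Xi(q^{1/2}z)$. So $D_qS_\Xi-S_{\Xi'}D_q$ is multiplication by the constant matrix $D_qS_\Xi1$. Consequently, for every second-order operator $\cD$ there is a second-order operator $\cD'$ with $D_q\cD=\cD'D_q$.

By \eqref{eq:raising} and Theorem \ref{thm:norm}(ii),
\[
S_XD_qP_n=-\frac{q^{1-n}(1-q^n)(1-\ka^2q^n)}{1-q}\,P_n\,U .
\]
Up to a non-zero scalar independent of $n$, the eigenvalue is
\begin{equation}\label{eq:eigenvalue}
\bigl(u-\mu(\ka q^n)\bigr)\prod_{i=1}^s\bigl(u-\mu(y_i)\bigr)
\end{equation}
at $u=\mu(\ka)$. Write this equation for $P_{n+k}^{(-k)}$ and apply $D_q^k$. We obtain a second-order operator that has eigenvalue \eqref{eq:eigenvalue} on $P_n$, now with $u=\mu(\ka q^{-k})$. Interpolation in $u$ over $k=0,\dots,s+1$ yields $\cD_1,\dots,\cD_{s+1}$. They commute because their eigenvalues do.

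A second-order operator is determined linearly by its values on $1$, $x$ and $x^2$. Hence the coefficients of the $\cD_k$ are regular wherever $P_1$ and $P_2$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $w_{ij}$ be the scalar weight with parameters $(aq^i,bq^j,cq^{M-i},dq^{M-j})$. By \eqref{eq:Gj} and its counterpart for $\cA$,
\[
wW=\De\sum_{i,j}c_{ij}\,w_{ij}\,(\Pi_i^\cA)^\top\si\,\Pi_j^\cB,
\]
with constants satisfying $c_{ij}^{(n)}=q^{-nM}c_{ij}$. The product of the four parameters of $w_{ij}$ is $q\ka^2$ for all $i,j$. Now apply \eqref{eq:Rodriguesscalar} term by term in Theorem \ref{thm:norm}(iii).
\end{proof}

\subsection{Three-term recurrence relation}\label{ssec:recurrence}

Expand $xP_n$ in the $P_k$ and pair with the $L_k$. This gives a three-term recurrence whose last coefficient is $H_{n-1}^{-1}H_n=C_n$. Write $P_n=x^n-\xi_nx^{n-1}+\cdots$, so that $B_n=\xi_{n+1}-\xi_n$. By Theorem \ref{thm:norm}(ii), $[n-1]\xi_n=[n]\xi_{n-1}^+$. Hence $\xi_n=[n]B_0^{(n-1)}$, and Lemma \ref{lem:P1} gives
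\[
\xi_n=\cL\Bigl[\frac{1-q^n}{1-q}\,\frac{1-e_3Y}{1-\ka q^nY}\,N_\cB\Bigr].
\]
Theorem \ref{thm:recurrence} now follows from
\[
\frac{1-q^{n+1}}{1-\ka q^{n+1}Y}-\frac{1-q^n}{1-\ka q^nY}=\frac{q^n(1-q)(1-\ka Y)}{(1-\ka q^nY)(1-\ka q^{n+1}Y)} .
\]

As in Lemma \ref{lem:P1}, $\De^{-1}\widetilde B_n\De=B_n$. Also $\widetilde C_n=C_n$, because each factor $(1-fy_0/q)(1-y_0/f)$ is invariant under $f\mapsto q/f$. So $L_n$ and $P_n$ satisfy the same recurrence, and $L_n=P_n$. This completes the proof of Theorem \ref{thm:norm}.

Since the $H_n$ are diagonal, we now have $\int P_k^\top(W-W^\top)P_n\,dm=0$ for all $k,n$. So the polynomial $W-W^\top$ is orthogonal to all polynomials, and it vanishes. This proves Theorem \ref{thm:weight}(i).

\subsection{Positivity and the commutant}

We prove Theorem \ref{thm:weight}(ii). Let the parameters be admissible. Appendix \ref{app:signs} shows the following.
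\begin{itemize}
\item The matrices $\De$, $\si$ and $H_0$ are invertible, and $C_n>0$.
\item The diagonal entries of $B_n$ are real.
\item For neighbours $y,y'\in\La$ we have $(B_0)_{y,y'}(B_0)_{y',y}>0$, and $(B_n)_{y,y'}/(B_0)_{y,y'}$ is real.
\end{itemize}
The matrix $\Theta^{-1}B_0\Theta$ is symmetric because $H_0B_0$ is. Its entries between neighbours therefore have positive squares. It follows that all $\widehat B_n=\Theta^{-1}B_n\Theta$ are real, and hence so are the polynomials $\widehat P_n=\Theta^{-1}P_n\Theta$. They satisfy
\[
\int\widehat P_k^\top\,\widehat W\,\widehat P_n\,dm=\delta_{k,n}\,C_1\cdots C_n .
\]
So all moments of $\widehat W\,dm$ are real, and the polynomial $\widehat W$ has real coefficients. Moreover, $\int F^\top\widehat WF\,dm\ge0$ for every real vector polynomial $F$. By the Weierstrass approximation theorem, $\widehat W\ge0$ on the support of $m$.

The eigenvalues of $G_{b,d}(x;\cB)$ are among the $G_j(x)$. A non-real parameter $b$ satisfies $b\bar b<1$, and likewise for $d$. So \eqref{eq:Gj} has no zero in $(-2,2)$. The same holds for $\cA$. Thus $\widehat W$ is invertible, and hence positive definite, on $(-2,2)$.

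Suppose that a constant congruence makes $\widehat W$ block diagonal. Then a non-trivial idempotent commutes with all $\widehat P_n$, and hence with all $\widehat B_n$ and $C_n$. We claim that the $C_n$ separate the points of $\La$. If $C_n(y)=C_n(y')$ for all $n$, then the rational function $\chi(Y)=U_Y(y)/U_Y(y')$ satisfies $\chi(Y)\chi(qY)=1$. It is therefore invariant under $Y\mapsto q^2Y$, and so equals $\chi(0)=1$. Since $\mu$ is injective on the union of the strings (Appendix \ref{app:signs}), this gives $y=y'$. The idempotent is thus diagonal. It commutes with $\widehat B_0$, which connects all neighbours, so it is scalar. This is a contradiction.

Finally, $B_n$ and $C_n$ are symmetric in $a,b,c$, and the tilde conjugates them by $\De$. These permutations generate the full symmetric group. So any permutation conjugates the $\widehat P_n$ by one diagonal matrix. Both versions of $\widehat B_0$ are symmetric, so this matrix is a multiple of a matrix of signs. The $\widehat P_n$ and the condition $\int\widehat W\,dm=1$ determine $\widehat W$, and the last statement follows. \qed

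\appendix

\section{The constant in the squared norm}\label{app:sum}

Put $Z(\ka)=\sum_{y\in\La}\rho(y)\Ga_\ka(y)$, and regard $\ka$, $e_1$ and the $t_i$ as independent variables. This is a terminating very-well-poised sum of type $C$, see \cite{Gus,LM}. We need only its dependence on $\ka$, which we derive directly.

Let $L=\cL[\phi(Y)(1-e_1Y)(1-\ka Y)]$. By Lemma \ref{lem:conjugation}(ii), $\si L$ is symmetric. Put $\theta_j=q^{-j}+e_1\ka q^{j-M-1}$. Lemma \ref{lem:residue} gives
\[
L\one=\theta_0\one,\qquad LU_\ka=\theta_1U_\ka+(1-q^{-1})\,\phi(\ka)(1-e_1\ka)\,\one ,
\]
where the last term comes from the pole $Y=\ka$. As in Section \ref{ssec:AB}, $L$ is diagonalisable and $\theta_0$ is a simple eigenvalue. Since $L$ is self-adjoint for a non-degenerate form, $Z(\ka)=\one^\top\si\one\ne0$. Pairing the second relation with $\one$ and using \eqref{eq:Gammarules}, we find
\[
\frac{Z(q\ka)}{Z(\ka)}=\frac{\phi(\ka)(1-e_1\ka)}{U_\ka(t)\,(1-e_1\ka q^{-M})}
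=\frac{1-e_1\ka}{1-e_1\ka q^{-M}}\prod_{i=1}^s\frac{1-\ka t_i'}{1-\ka/t_i}.
\]
A rational function invariant under $\ka\mapsto q\ka$ is constant. Hence $Z(\ka)$ equals
\[
(e_1\ka q^{-M};q)_M\Big/\prod_i(\ka t_i';q)_{M_i}
\]
times a non-zero factor independent of $\ka$.

The vector $\one$ is an eigenvector of index $0$ for both $\cA$ and $\cB$. By \eqref{eq:Gj},
\[
h\,Z(1/\ka)=\one^\top\De^{-1}H_0\one=Z(\ka)\,\frac{I(a,b,cq^M,dq^M)}{(cd)^Mq^{M(M-1)}\,I} .
\]
Now $e_1\ka q^{-M}=ab$, and
\[
(e_1q^{-M}/\ka;q)_M=(-cd)^{-M}q^{-M^2-\binom M2}(cdq^M;q)_M .
\]
Furthermore,
\[
I(a,b,cq^M,dq^M)\,\frac{(ab;q)_M}{(cdq^M;q)_M}=I^{(M)}=I\,\frac{\prod_{ab}(ab;q)_M}{(abcd;q)_{2M}} .
\]
Together these give the value of $h$ in Theorem \ref{thm:weight}.

\section{Signs for admissible parameters}\label{app:signs}

Let the parameters be admissible. If $abcd>0$, then $a,b,c,d$ split into two pairs with positive products. So $abcd<v_s^2$ in all cases. For a point $Y=t_iq^k$ of the $i$-th string we have $\ka/Y=v_iq^{M_1+\dots+M_i-k}$. This has three consequences.
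\begin{enumerate}
\item[(a)] We have $v_sq^M\le\ka/Y<1$, and $\ka/Y\ge v_sq^{M-1}$ unless $Y=t_s$. For $i<j$, every value of $\ka/Y$ on the $i$-th string exceeds every value on the $j$-th string.
\item[(b)] For points $Y,Y'$ of the strings, $\ka Y$ and $YY'$ are real and less than $1$. The only exception is $Y=Y'=t_s$, where we still have $qt_s^2<1$. Also $Y^2<q$ for $Y\ne t_s$, and $\ka^2<q$.
\item[(c)] $\prod_{l=1}^3(1-e_lY)(1-qY/e_l)=\prod_{ab}(1-abq^MY/\ka)>0$. Indeed, the real factors are positive by (a), and the others come in conjugate pairs.
\end{enumerate}
By (a) and (b), $\mu$ is injective on the union of the strings. In \eqref{eq:Cn}, the $e_l$ contribute $\prod_{ab}(1-abq^{M+n-1})>0$, and every other factor is positive by (a) and (b). So $C_n>0$.

By (a)--(c), the factors of $\rho$, $\Ga_\ka$, $\Ga_{1/\ka}$, $\De$ and $h$ are non-zero, and so are the denominators in $\cA$, $\cB$ and $B_n$, with two possible exceptions. These are $1-t_s^2$ and $1\mp q^{-1/2}t_s$. In \eqref{eq:defL} they cancel against the factor $1-t_sY$ of $\phi$. In $\rho$ the first cancels between $\varpi(t)$ and $\Ga_{t_s}$, or within $\varpi/\varpi(t)$ if $k_s=0$. Thus $W$, $X$, $H_n$ and $P_n$ are regular, and $\De$, $\si$ and $H_0$ are invertible.

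Let $y'$ arise from $y$ by replacing $Y=y_i$ by $qY$. We use $d^2e_1e_2e_3=\ka q^{2-M}$ and $1-f/(qY)=-\frac f{qY}(1-qY/f)$ to obtain
\begin{multline}\label{eq:product}
(B_0)_{y,y'}(B_0)_{y',y}=-\frac\ka Y\cdot
\frac{\prod_{l=1}^3(1-e_lY)(1-qY/e_l)}{(1-q\ka Y)(1-\ka/Y)}\\
\times\frac{\prod_{j=1}^s(1-t_jY)(1-qY/t_j')\,(1-qY/t_j)(1-t_j'Y)}
{(1-Y^2)(1-qY^2)^2(1-q^2Y^2)\prod_{j\ne i}(1-Yy_j)(1-qYy_j)(1-Y/y_j)(1-qY/y_j)} .
\end{multline}
The first line is negative. In the second line, note that $1/t_j'=t_jq^{M_j}$ belongs to the $j$-th string. The factors containing a product of two points are positive by (b), after cancelling $1-t_s^2$ if $Y=t_s$. The remaining factors contain a quotient of two points. For each $j\ne i$ there are four of them, and they have the same sign by (a). For $j=i$ they give $(1-q^{k_i+1})(1-q^{k_i-M_i})<0$. So \eqref{eq:product} is positive. The quotients $(B_n)_{y,y'}/(B_0)_{y,y'}$ and $(B_n)_{y',y}/(B_0)_{y',y}$ are real because $\ka Y$ and $\ka/Y$ are.

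For the diagonal put $\omega=\ka q^{1/2-M}$, so that $\omega^2=abcd$. Let $E_1$ and $E_3$ be the first and third elementary symmetric functions of $a,b,c,d$. For $\ep=\pm1$, expanding gives
\[
d\prod_{l=1}^3(1-\ep q^{-1/2}e_l)=d\Bigl(1-\frac{\ep ab}\omega\Bigr)\Bigl(1-\frac{\ep bc}\omega\Bigr)\Bigl(1-\frac{\ep ac}\omega\Bigr)=E_1-\frac{\ep E_3}\omega .
\]
Hence
\begin{equation}\label{eq:diagonal}
(B_n)_{y,y}=\sum_{\ep=\pm1}\Bigl(E_1-\frac{\ep E_3}\omega\Bigr)\,\chi(\ep\omega),
\end{equation}
where, for fixed $n$, $v_i$ and $k_i$, the function $\chi$ is rational with real coefficients and regular at $0$. The right hand side is even in $\omega$, so it is real. This proves all the facts used in Section \ref{sec:MVOP}.

For Remark \ref{rmk:zero}, fix the $v_i$ and let some of $a,b,c,d$ tend to zero through admissible values, keeping the others fixed. Then \eqref{eq:Cn} and \eqref{eq:product} have positive limits, and \eqref{eq:diagonal} has a finite limit. Along a subsequence on which the signs of the off-diagonal entries of $\widehat B_0$ are constant, all $\widehat P_n$ converge. So do the moments of $\widehat W\,dm$. The polynomial $\widehat W$ has degree at most $2M$ and is determined by the first $2M+1$ of these moments, so it converges as well. The orthogonality relations pass to the limit, with positive norms.

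\section{The ultraspherical and Jacobi cases}\label{app:special}

For the parameters \eqref{eq:qJacobi} we take $\ka=q^{\nu+M}t_1$, where
\[
t_1=q^{(\al+\be+1)/2},\qquad e_1=q^{(\al-\be+1)/2},\qquad e_2=-q^{1/2},\qquad e_3=-1 .
\]

\begin{proof}[Proof of Theorem \ref{thm:ultraspherical}]
Replace the index $j$ by $y=q^{j-\ell}$. Let $T$ be the diagonal matrix with entries $q^{j(j-2\ell)/2}/((q;q)_j(q;q)_{2\ell-j})$. Then $T^{-1}\mathsf B_nT$ acts by
\[
F\mapsto K(y)F(qy)+K(1/y)F(y/q),\qquad
K(Y)=-\frac{q^{n+\ell+(\nu+1)/2}(1-q^{-\ell}Y)(1-\ka Y)}{(1-\ka q^nY)(1-\ka q^{n+1}Y)},
\]
where $\ka=q^{\nu+\ell}$. This operator and $\mathsf C_n$ commute with $y\mapsto1/y$. So they preserve the even functions and the odd functions.

Identify an even function with its restriction to $y\le1$. Identify an odd function $F$ with the restriction of $F/\chi$ to $y<1$, where $\chi(y)=y^{-1/2}-y^{1/2}$. The resulting index sets are the sets $\La$ for $\al=-\frac12$ and $\al=\frac12$, and $t_1'=q^{-\ell}$ in both cases. The set $\{t_1,e_1\}$ equals $\{1,q^{1/2}\}$ in the first case and $\{q,q^{1/2}\}$ in the second.

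In \eqref{eq:Cn}, the factors with $f=t_1,e_1,e_2,e_3$ therefore cancel the scalar denominator, and what remains is $\mathsf C_n$. Furthermore,
\[
\frac{N_n(Y)}{(1-Y^2)(1-qY^2)}=
\begin{cases}K(Y)&\text{if }\al=-\frac12,\\ K(Y)\,\chi(qY)/\chi(Y)&\text{if }\al=\frac12.\end{cases}
\]
So $B_n$ agrees with the restricted operator in every row, except possibly in the row $y=t_1$ when $t_1\in\{1,q^{1/2}\}$. In that row we must cancel the factor $1-t_1Y$ in \eqref{eq:defL} before specialising.

For $t_1=1$ the row has entries $0$ and $2K(1)$, which matches $F(1/q)=F(q)$. For $t_1=q^{1/2}$ the off-diagonal entry is as before, and the diagonal entry is $\pm K(q^{-1/2})$ for $\al=\mp\frac12$. This matches $F(q^{-1/2})=\pm F(q^{1/2})$. The decomposition follows.

Orthogonality and the shift relation now follow from Theorems \ref{thm:weight} and \ref{thm:norm}. There are no mass points, since $|a|,|b|,|c|,|d|<1$. Finally, as $q\uparrow1$,
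\begin{gather*}
\tfrac12(\mathsf B_n)_{j,j+1}\to\frac{(j+1)(j+\nu)}{2\,(n+\nu+j)_2},\\
\tfrac14(\mathsf C_n)_{j,j}\to\frac{n(n+\nu-1)(n+\nu+2\ell)(n+2\nu+2\ell-1)}{4\,(n+\nu+j-1)_2\,(n+\nu+2\ell-j-1)_2}.
\end{gather*}
So $\frac12\mathsf B_n^\top$ and $\frac14\mathsf C_n$ tend to the recurrence coefficients of \cite[Thm.~3.3]{KdlRR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Jacobi}]
Since $e_2=q/e_2$, we have $\cA=q^{-1/2}\cB$. The matrix $(\la_0-\cB)/(2-2q)$ has zero row sums, and by \eqref{eq:defL} it tends to $\cN$. Its $j$-th eigenvalue tends to $j$, so the spectral projections converge. By \eqref{eq:Gj}, both $G_{a,c}(x;\cA)$ and $G_{b,d}(x;\cB)$ tend to $G(x)$. Also $\De\to1$ and $\si\to\tau$. The moments of $m$ tend to those of the normalised Jacobi weight \cite[\S14.10]{KLS}.

Each non-zero term in $B_n$ and $C_n$ has equally many factors of the form $1-q^u$ in its numerator and denominator. After the cancellation described in Appendix \ref{app:signs}, the exponents $u$ in the denominator are non-zero. So $B_n$, $C_n$ and $P_n$ converge. Now let $q\uparrow1$ in the orthogonality relations and in Theorem \ref{thm:norm}(ii).
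\end{proof}

\end{document}
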